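\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pk}{P_+^{(k)}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Coinvariants at a double point]
{Spaces of coinvariants at a double point.\\
From $L^2$ extension to $C_2$-algebras of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra other than $E_7$ and $E_8$. We prove that, at every positive integer level, the space of coinvariants of the vacuum $\widehat\g$-module keeps the dimension given by the fusion rule when two points collide. Equivalently, the $C_2$-algebra of the affine vertex algebra is the associated graded of Zhu's algebra. This settles the problem of Gaberdiel and Gannon for $G_2$, $F_4$ and $E_6$, by an argument which also covers the classical types. The main tool is the Ohsawa--Takegoshi extension theorem.

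We show that the dimension does jump for three points in type $E_6$, and for two points and a non-vacuum module in type $E_7$.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the spaces of coinvariants studied by Feigin, Jimbo, Kedem, Loktev and Miwa \cite{FJKLM}. Let $\g$ be a complex simple Lie algebra with highest root $\theta$, and let $\Pk$ be the set of dominant weights with $\langle\lambda,\theta^\vee\rangle\le k$. Write $\pi_\lambda$ for the irreducible $\g$-module of highest weight $\lambda$, and $L^{(k)}_\lambda$ for the corresponding integrable $\widehat\g$-module of level $k$. We place the latter at infinity, so that it is generated from $\pi_\lambda$ by $\g\otimes\C[t]$. For a polynomial $p(t)$ set
\[
L^{(k)}_\lambda[p]=L^{(k)}_\lambda\big/\bigl(\g\otimes p\,\C[t]\bigr)L^{(k)}_\lambda .
\]
If $p$ has degree $N$ and simple roots, then by \cite[Section 2.3]{FJKLM} there is an isomorphism of $\g$-modules
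\begin{equation}\label{fusion}
L^{(k)}_\lambda[p]\simeq\bigoplus_{\lambda_1,\dots,\lambda_N\in\Pk}
\bigl([\lambda_1]\cdots[\lambda_N]:[\lambda]\bigr)_k\;
\pi_{\lambda_1}\otimes\dots\otimes\pi_{\lambda_N},
\end{equation}
where the multiplicities are computed in the Verlinde algebra. This space is filtered, and its associated graded is a quotient of $L^{(k)}_\lambda[t^N]$. Question 2 in the Appendix of \cite{FJKLM} asks in this setting when the two are equal, that is, when the dimension survives a collision of the points. It does for $\mathfrak{sl}_2$ \cite{FKLMM}, and it does not for $E_8$ at level one.

The case $N=2$, $\lambda=0$ compares two basic invariants of the vertex algebra $L^{(k)}_0$, both introduced in \cite{Z}. For distinct points one obtains Zhu's algebra \cite{FZ}
\[
A(\g;k)=U(\g)/\langle e_\theta^{k+1}\rangle\simeq
\bigoplus_{\lambda\in\Pk}\operatorname{End}\pi_\lambda .
\]
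For the double point one obtains the $C_2$-algebra
\[
L^{(k)}_0[t^2]\simeq S(\g)/J_k ,
\]
where $J_k$ is the ideal generated by the $\g$-module with highest vector $e_\theta^{k+1}$; see \cite[Section 3.1]{FJKLM} or \cite{GG}.

Gaberdiel and Gannon \cite{GG} raised the problem of when these algebras have the same dimension. Their computations suggested that this is usually so, but they found that it fails for $E_8$ at every level $k\ne2$. Equality was proved for $\mathfrak{sl}_n$ by B.~Feigin, E.~Feigin and Littelmann \cite{FFL}, and for $\mathfrak{sp}_{2n}$ by E.~Feigin and Littelmann \cite{FL}, who conjectured it for all classical algebras. Both proofs use an irreducible module over a classical algebra of about twice the rank. No such model is known for the exceptional algebras.

In this paper we prove the following.

\begin{thm}\label{main}
Let $\g$ be of type $G_2$, $F_4$, $E_6$, or of classical type. For every $k\ge1$ the natural surjection $S(\g)/J_k\to\operatorname{gr}A(\g;k)$ is an isomorphism. Thus, as $\g$-modules,
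\[
L^{(k)}_0[t^2]\simeq\bigoplus_{\lambda\in\Pk}\pi_\lambda\otimes\pi_\lambda^* .
\]
\end{thm}

Dually, the theorem says that certain polynomials on $\g$ are leading terms of matrix coefficients of level at most $k$ on the group $G$. We construct these matrix coefficients by $L^2$ extension along the degeneration of $G$ to $\g$. The $L^2$ estimate controls the level up to a fixed error. If the error is less than $1/2$, it can be removed by passing to powers, because levels are integers. In this way the statement for all $k$ is reduced to the convergence of one integral over $\g$, and the convergence is reduced to a count of roots.

Using a root of an already extended function as a weight is an idea from the work on invariance of plurigenera \cite{Si}. The special position of $E_8$ has a known counterpart for invariants of the centralizer of $e_\theta$ \cite{PPY,Y}. These results are not used below.

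The vacuum module of type $E_7$ at a double point remains open. The two natural extensions of Theorem \ref{main}, to more points and to other modules in type $E_7$, are false in general.

The paper is organized as follows. In Section 2 we restate the problem in terms of leading terms and formulate a criterion. In Section 3 we prove the criterion. In Section 4 we verify it. In the Appendix we exhibit jumps of dimension in types $E_6$ and $E_7$.

\section{Coinvariants in terms of functions on the group}

In this section we reduce Theorem \ref{main} to two statements, Theorem \ref{crit} and Proposition \ref{check}.

\subsection{Leading terms}
Let $G$ be the simply connected group of $\g$, let $B$ be a Borel subgroup, and let $h^\vee=\langle\rho,\theta^\vee\rangle+1$. The orbit $\OO=G\cdot e_\theta$ has dimension $2h^\vee-2$. It is contained in every nonzero closed $G$-stable cone in $\g$.

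Let $\cO_k(G)$ be the span of the matrix coefficients of the $\pi_\lambda$ with $\lambda\in\Pk$, and put
\[
\cO_k(\g)=\{f\in\C[\g]\mid \partial_e^{\,k+1}f=0\ \text{ for all }e\in\OO\}.
\]
The powers $e^{k+1}$, $e\in\OO$, generate $J_k$. Hence $\cO_k(\g)$ is the graded dual of $S(\g)/J_k$.

The \emph{leading term} of a nonzero $F\in\C[G]$ is the lowest nonzero homogeneous term of the series $F(\exp x)$. Let $\cI_k\subset\C[\g]$ be the span of the leading terms of elements of $\cO_k(G)$. Every nonzero homogeneous element of $\cI_k$ is such a leading term, and
\[
\dim\cI_k=\dim A(\g;k),\qquad \cI_k\cI_l\subset\cI_{k+l},\qquad
\bigcup_k\cI_k=\C[\g].
\]

\begin{lem}
We have $\cI_k\subset\cO_k(\g)$.
\end{lem}
\begin{proof}
Let $F\in\cO_k(G)$ have leading term $f$ of degree $m$, and let $e\in\OO$. The function $z^{-m}F(\exp(zx)\exp(zue))$ is a polynomial of degree at most $k$ in $u$. It tends to $f(x+ue)$ as $z\to0$.
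\end{proof}

Theorem \ref{main} is therefore equivalent to the equalities $\cI_k=\cO_k(\g)$.

\subsection{Admissible pairs}
Fix a nontrivial finite-dimensional $\g$-module $M$ on which $e_\theta^2=0$. Decompose it under $\theta^\vee$ as $M_1\oplus M_0\oplus M_{-1}$, and put $r=\dim M_1$. Thus $r$ is the rank of $e_\theta$ on $M$.

The eigenvalues of $\theta^\vee$ on the exterior algebra of $M$ are at most $r$. So every minor of the matrix $(g-1)|_M$ belongs to $\cO_r(G)$. Taking leading terms, we see that
\begin{equation}\label{minors}
\text{every minor of the matrix }x|_M\text{ belongs to }\cI_r .
\end{equation}

Let $K\subset M$ and $K'\subset M^*$ be $B$-stable subspaces of the same codimension $R$. Each $x\in\g$ defines a bilinear form $\langle u',xu\rangle$ on $K\times K'$. Let $T\subset\g$ be the space of those $x$ for which this form is zero, and let $S=T^\perp\subset\g^*$.

\begin{defn}
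A \emph{step} from $(K,K')$ consists of choosing a $B$-stable line $\C y\subset\g/T$ and replacing $K$, $K'$ by the two kernels of the form defined by $y$. A pair is \emph{admissible} if it is obtained from $(M,M^*)$ by one or more steps.
\end{defn}

A step increases $R$ by the rank of the form. The first step is always $y=e_\theta$. It gives the \emph{first pair} $(M_{\ge0},M^*_{\ge0})$, with $R=r$.

\begin{thm}\label{crit}
Suppose that every admissible pair satisfies
\begin{equation}\label{star}
\dim T<\Bigl(2h^\vee-\frac32\Bigr)\frac Rr .
\end{equation}
Then $\cI_k=\cO_k(\g)$ for all $k$.
\end{thm}

\begin{prop}\label{check}
If $\g$ is not of type $E_7$ or $E_8$, there is a module $M$ for which every admissible pair satisfies \eqref{star}.
\end{prop}

Together these statements give Theorem \ref{main}. We record one consequence of \eqref{star} now.

\begin{lem}\label{rank}
Assume \eqref{star} for the first pair. A nonzero $x\in\g$ has rank at most $r$ on $M$ only if $x\in\OO$.
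\end{lem}
\begin{proof}
Every nonzero irreducible component of the cone of elements of rank at most $r$ contains $\OO$. Its tangent space at $e_\theta$ lies in
\[
\{x\mid x(\operatorname{Ker}e_\theta)\subset\operatorname{Im}e_\theta\},
\]
which is the space $T$ of the first pair. By \eqref{star}, $\dim T\le2h^\vee-2$. So the component is $\overline\OO$.
\end{proof}

\medskip
\noindent{\bf Example.}\quad
A form of degree $m$ lies in $\cO_k(\g)$ exactly when it vanishes to order at least $m-k$ along $\OO$. So Theorem \ref{main} computes the sum over $m$ of the dimensions of these spaces of forms. For $k=2$ the sum is $975$ in type $G_2$, $182886$ in type $F_4$, and $922847$ in type $E_6$.

\section{Extension of functions from the Lie algebra to the group}

In this section we prove Theorem \ref{crit}. We assume \eqref{star} throughout, and write $d=\dim\g$.

\subsection{Convergence of an integral}
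Choose a Hermitian metric on $M$. For $X\in\operatorname{End}M$ put $D(X)=\det(1+X^*X)$. This is the sum of the squared absolute values of all minors of $X$ in an orthonormal basis, including the empty minor $1$.

\begin{prop}\label{integral}
There is a $c>0$ such that $cr<2h^\vee-3/2$ and
\[
\int_\g D(x|_M)^{-c}\,|dx|^2<\infty .
\]
\end{prop}

Here $|dx|^2$ is Lebesgue measure. For an ideal $\mathfrak a=(f_1,\dots,f_n)$, the log canonical threshold $\lct_y(\mathfrak a)$ is the supremum of the $c$ for which $(\sum|f_i|^2)^{-c}$ is integrable near $y$. We use three standard facts; see \cite{DK} and \cite[Chapter 9]{La}.
\begin{enumerate}
\item[(a)] The set $\{y\mid\lct_y(\mathfrak a)\le c\}$ is Zariski closed.
\item[(b)] If the generators depend holomorphically on a parameter, then $\lct_0$ is a lower semicontinuous function of the parameter.
\item[(c)] Let $\mathfrak a$ be generated by forms of degree $j$ on a vector space $W$. If $\lct_y(\mathfrak a)>c$ for all $y\neq0$ and $cj<\dim W$, then $\lct_0(\mathfrak a)>c$.
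\end{enumerate}
The last fact follows by integrating in polar coordinates.

\begin{proof}[Proof of Proposition \ref{integral}]
The numbers $R$ and $\dim T$ take finitely many values. Hence we can choose $c,\eta>0$ such that $cr<2h^\vee-3/2$ and $\dim T\le cR-\eta$ for all admissible pairs.

Replacing $(M,c)$ by $(M^{\oplus n},c/n)$ changes neither the integrand nor $cr$, $cR$, $T$. So we may assume $c<\eta$. Let $j$ be the least integer with $cj>d$. Then $cj<d+\eta$, and every admissible pair satisfies
\begin{equation}\label{room}
c(j-R)<d-\dim T=\dim\g/T .
\end{equation}

Consider $(M,M^*)$, or an admissible pair with $R<j$. Let $\mathfrak a$ be the ideal on $\g/T$ generated by the minors of size $j-R$ of the form on $K\times K'$. We claim that $\lct_y(\mathfrak a)>c$ for all $y\ne0$. For an admissible pair the claim also gives $\lct_0(\mathfrak a)>c$, by (c) and \eqref{room}.

We prove the claim by descending induction on $R$. Suppose it fails. By (a), the points where it fails form a closed $B$-stable subset of $\mathbb P(\g/T)$. By Borel's fixed point theorem, it fails on some $B$-stable line $\C y$. Let $(K_1,K_1')$, of codimension $R_1$, be the result of the corresponding step.

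If $R_1\ge j$, then $\mathfrak a$ is the unit ideal near $y$, which is a contradiction. Let $R_1<j$. Choose complements to $K_1$ and $K_1'$, and write the form defined by $y+x$ as
\[
\begin{pmatrix}P(x)&Q(x)\\ Q'(x)&E(x)\end{pmatrix}.
\]
Here $P(0)$ is invertible, the other blocks are linear in $x$, and $E(x)$ is the form defined by $x$ on $K_1\times K_1'$. Near $y$, the ideal $\mathfrak a$ is generated by the minors of size $j-R_1$ of
\[
\Phi(x)=E(x)-Q'(x)P(x)^{-1}Q(x).
\]
The matrices $u^{-1}\Phi(ux)$ give the same threshold for all $u\ne0$, and specialize to $E(x)$ at $u=0$. By (b) and the induction hypothesis for $(K_1,K_1')$, we get $\lct_y(\mathfrak a)>c$. This proves the claim.

Apply the claim to $(M,M^*)$. Let $D_j(x)\le D(x|_M)$ be the sum of the squared absolute values of the minors of size $j$. Then $D_j^{-c}$ is locally integrable away from $0$. It is homogeneous of degree $-2cj<-2d$, so it is integrable over $|x|\ge1$. On the unit ball we use $D\ge1$.
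\end{proof}

\subsection{An estimate for the level}
Fix $c$ as in Proposition \ref{integral}, and put
\[
\beta=cr-(2h^\vee-2)<\tfrac12 .
\]
For a nonzero homogeneous $f\in\C[\g]$, let $\ell(f)$ be the least $k$ with $f\in\cI_k$.

\begin{prop}\label{ext}
For every such $f$ and every $n\ge1$ we have
\[
\ell(f)<\frac{\ell(f^n)}n+\beta .
\]
\end{prop}

The proof rests on the following theorem.

\begin{thm}\cite{OT}\label{OT}
Let $\Omega$ be a Stein manifold of dimension $d+1$ and $\varphi$ a plurisubharmonic function on it. Let $z$ be a bounded holomorphic function on $\Omega$ with $dz\ne0$ along $\Omega_0=\{z=0\}$. Suppose that a holomorphic $d$-form $\gamma$ on $\Omega_0$ satisfies $\int_{\Omega_0}|\gamma|^2e^{-\varphi}<\infty$. Then there is a holomorphic $(d+1)$-form $\Gamma$ on $\Omega$ which equals $\gamma\wedge dz$ along $\Omega_0$ and satisfies $\int_\Omega|\Gamma|^2e^{-\varphi}<\infty$.
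\end{thm}

\begin{proof}[Proof of Proposition \ref{ext}]
Let $\mathfrak m\subset\C[G]$ be the ideal of the identity, and consider the deformation to the normal cone
\[
\mathcal G=\operatorname{Spec}\C[G][z,z^{-1}\mathfrak m].
\]
It is a smooth affine variety. It equals $G\times\C^*$ where $z\ne0$, and its fiber at $z=0$ is $\g$. Near this fiber there are local coordinates $(x,z)$ with $g=\exp(zx)$. Let $dg$ be an invariant holomorphic volume form on $G$, suitably normalized. Then
\[
\omega=z^{-d}\,dg\wedge dz
\]
is a holomorphic volume form on $\mathcal G$, equal to $dx\wedge dz$ along $z=0$.

Put $m=\deg f$ and $l=\ell(f^n)$. Choose $F\in\cO_l(G)$ with leading term $f^n$. The function $z^{-mn}F$ and the matrix $z^{-1}(g-1)|_M$ are regular on $\mathcal G$. They restrict to $f^n$ and $x|_M$ at $z=0$. Therefore
\[
\varphi=\frac1n\log|z^{-mn}F|^2+c\log D\bigl(z^{-1}(g-1)|_M\bigr)
\]
is plurisubharmonic, and
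\[
\int_\g|f|^2e^{-\varphi}|dx|^2=\int_\g D(x|_M)^{-c}|dx|^2<\infty .
\]
Apply Theorem \ref{OT} to $\Omega=\{|z|<1\}\subset\mathcal G$. We obtain a holomorphic function $\widetilde H$ on $\Omega$ which extends $f$ and satisfies $\int_\Omega|\widetilde H|^2e^{-\varphi}|\omega|^2<\infty$.

The circle acts on $\Omega$ by $(g,z)\mapsto(g,uz)$, and so on the special fiber by $x\mapsto u^{-1}x$. It preserves $e^{-\varphi}|\omega|^2$. We may therefore replace $\widetilde H$ by its Fourier component of weight $-m$. Then $\widetilde H=z^{-m}H(g)$, where $H$ is a holomorphic function on $G$ with leading term $f$. By Fubini's theorem, for some $z\ne0$,
\begin{equation}\label{L2}
\int_G|H|^2\,|F|^{-2/n}\,D\bigl(z^{-1}(g-1)|_M\bigr)^{-c}\,|dg|^2<\infty .
\end{equation}

It remains to bound the level of $H$. Write $g=g_1e^hg_2$, with $g_1,g_2$ in a maximal compact subgroup and $h$ in the real dominant chamber. In these coordinates Haar measure has density $\prod_{\alpha>0}\sinh^2\alpha(h)$. Take a small closed ball $U$ in the open chamber, and let $h$ range over the disjoint balls $\tau\theta^\vee+U$, $\tau=1,2,\dots$. Up to positive constants independent of $\tau$, we have the following bounds.
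\begin{itemize}
\item The density is at least $e^{4\tau(h^\vee-1)}$.
\item We have $|F|\le e^{\tau l}$, since $F\in\cO_l(G)$.
\item The factor $D$ in \eqref{L2} is at most $e^{2\tau r}$, since the minors of $(g-1)|_M$ lie in $\cO_r(G)$.
\item If the Peter--Weyl component of $H$ of type $\lambda$ is nonzero, the mean of $|H|^2$ over $g_1,g_2$ is at least $e^{2\tau\langle\lambda,\theta^\vee\rangle}$.
\end{itemize}
The last bound follows from Schur orthogonality: the component contributes a positive multiple of $\operatorname{tr}\pi_\lambda(e^{2h})$ to the mean.

So \eqref{L2} forces
\[
\langle\lambda,\theta^\vee\rangle+2(h^\vee-1)-\frac ln-cr<0
\]
for every $\lambda$ occurring in $H$. Only finitely many $\lambda$ satisfy this. Hence $H\in\cO_k(G)$ for some $k<l/n+\beta$.
\end{proof}

\begin{cor}\label{power}
We have $\ell(f^n)=n\,\ell(f)$.
\end{cor}
\begin{proof}
Since $\ell(ff')\le\ell(f)+\ell(f')$, the limit $\bar\ell(f)=\lim\ell(f^n)/n$ exists and is at most $\ell(f)$. It satisfies $\bar\ell(f^n)=n\bar\ell(f)$. Put $\delta(f)=\ell(f)-\bar\ell(f)$. By Proposition \ref{ext}, $0\le\delta(f)\le\beta<1/2$ for all $f$.

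The numbers $\delta(f^2)$ and $2\delta(f)$ lie in $[0,1)$ and differ by an integer. Hence they are equal. Thus $\delta(f^{2^i})=2^i\delta(f)$ for all $i$. As $\delta$ is bounded, it vanishes, and $\ell=\bar\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Consider the bigraded domain
\[
\cR=\bigoplus_{k\ge0}s^k\,\cI_k\subset\C[\g][s].
\]
By Corollary \ref{power}, the ring $\cR/s\cR$ has no nonzero bihomogeneous nilpotent. So it is reduced.

Let $f\in\cO_k(\g)$ be nonzero and homogeneous, and put $l=\ell(f)$. We must show that $l\le k$. The element $s^lf$ is nonzero in $\cR/s\cR$. Hence some prime $\mathfrak p$, minimal over $s\cR$, does not contain it.

The localization of a reduced ring at a minimal prime is a field. So the maximal ideal of the local domain $\cR_{\mathfrak p}$ is generated by $s$. By Cohen's structure theorem, its $s$-adic completion is $\kappa[[s]]$ for a field $\kappa\supset\C$. Inverting $s$, we get a homomorphism $\C[\g]\to\kappa((s))$, that is, a point $x(s)\in\g\otimes\kappa((s))$. By construction:
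\begin{enumerate}
\item[(i)] if $\phi\in\cI_i$, then $\phi(x(s))$ has a pole of order at most $i$;
\item[(ii)] $s^lf(x(s))$ is a unit of $\kappa[[s]]$.
\end{enumerate}

If $x(s)$ has no pole, then $l=0$ by (ii). Otherwise write $x(s)=s^{-a}(y+O(s))$ with $a\ge1$ and $y\ne0$. Some minor of $x(s)|_M$ has a pole of order $a\cdot\operatorname{rk}y$. By (i) and \eqref{minors}, $a\cdot\operatorname{rk}y\le r$. Lemma \ref{rank} shows that $y$ is a $\kappa$-point of $\OO$. Therefore $\operatorname{rk}y=r$ and $a=1$.

Write $x(s)=y/s+x_0(s)$, with $x_0(s)$ regular. Since $f\in\cO_k(\g)$, Taylor's formula reads
\[
f(x(s))=\sum_{i=0}^k\frac{s^{-i}}{i!}\,(\partial_y^{\,i}f)(x_0(s)).
\]
By (ii), $l\le k$. \qed

\section{The admissible pairs}

In this section we prove Proposition \ref{check}.

\subsection{Preliminaries}
Identify $\g^*$ with $\g$. Then $S$ is a $B$-submodule of $\g$, and $\dim T=d-\dim S$. Weight vectors of weights $\mu$ in $K$ and $\nu$ in $K'$ give an element of $S$ of weight $\mu+\nu$. By $\mathfrak{sl}_2$ theory, this element is nonzero if $\mu+\nu$ is a root and both weights have multiplicity one.

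A step corresponds to a $B$-stable hyperplane in $S$. We call the weight of the quotient line the \emph{weight of the step}. If all multiplicities are one, a step whose weight is a root $\alpha$ deletes the weights $\mu$ of $K$ and $\nu$ of $K'$ with $\mu+\nu=\alpha$.

If $M$ is orthogonal, the forms are skew. In that case $K'=K$ and $R$ is even.

\begin{lem}\label{first}
Suppose that the centralizer of $\langle e_\theta,\theta^\vee,e_{-\theta}\rangle$ acts faithfully on $M_0$. Then the first pair has $T=[\g,e_\theta]$, and $S$ is the centralizer of $e_\theta$. In particular, this pair satisfies \eqref{star}.
\end{lem}
\begin{proof}
Grade $\g$ by $\theta^\vee$. We have $\g_1\oplus\g_2\subset T$, and $T\cap\g_0=\C\theta^\vee$ by assumption. If $e_{-\alpha}\in T$ with $\alpha>0$, then $\alpha^\vee\in T$, so $\alpha=\theta$. But $e_{-\theta}\notin T$. Thus $T=\g_2\oplus\g_1\oplus\C\theta^\vee=[\g,e_\theta]$.
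\end{proof}

The lemma applies to all modules chosen below.

\subsection{The case $G_2$}
Take $\dim M=7$. Then $r=2$, and \eqref{star} reads $\dim T<13R/4$. The case $R=2$ is Lemma \ref{first}, and the case $R=6$ is trivial. If $R=4$, then $K$ is spanned by the three positive short roots. Their pairwise sums are three distinct roots, so $\dim T\le11<13$.

\subsection{The cases $F_4$ and $E_6$}
Take $\dim M=26$ and $27$ respectively. Then $r=6$, and \eqref{star} becomes
\begin{equation}\label{FE}
\dim S>\tfrac{11}4\dim K-\tfrac{39}2\quad(F_4),\qquad
\dim S>\tfrac{15}4\dim K-\tfrac{93}4\quad(E_6).
\end{equation}

Use Bourbaki's coordinates for $F_4$, so that $\theta=\ep_1+\ep_2$. Write $(\pm\pm\pm)$ for $\frac12(\ep_1\pm\ep_2\pm\ep_3\pm\ep_4)$. The positive short roots are $\ep_1$, $(+++)$, $(++-)$, $(+-+)$, together with the two chains
\begin{align*}
p_1,\dots,p_4&=(+--),\ \ep_2,\ \ep_3,\ \ep_4,\\
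q_1,\dots,q_4&=(-++),\ (-+-),\ (--+),\ (---).
\end{align*}

In type $E_6$ we name weights by their restrictions to $F_4\subset E_6$. One root of $E_6$ lies over each long root, and two lie over each short root. Suppose that weights $\mu$ of $M$ and $\nu$ of $M^*$ have nonzero restrictions. Then $\mu+\nu$ is a root exactly when its restriction is one. Exchanging the restrictions of $\mu$ and $\nu$ exchanges the two roots over a short root.

In both types, each short root occurs once in $M$ and once in $M^*$. The remaining subspace $Z$ has dimension $2$ for $F_4$ and $3$ for $E_6$. In type $E_6$ its weights $z_0,z_1,z_2$ are distinct and have sum zero. We let $z_0$ be the one orthogonal to the roots over $\ep_4$.

Let $K_{ij}$, in $M$ or in $M^*$, be spanned by the first four short roots above, by $p_1,\dots,p_i$, and by $q_1,\dots,q_j$.

\medskip
\noindent{\bf The first steps.}\quad
For the first pair, $S$ is generated under $B$ by the lowest vector of its Levi factor, $\mathfrak{sp}_6$ or $\mathfrak{sl}_6$. So the second step has weight $\ep_2-\ep_1$. After it, $K$ and $K'$ are spanned by $K_{44}$, $Z$, and the weights $-\ep_3,-\ep_4$. The space $S$ then has three parts:
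\begin{itemize}
\item the roots with positive $\ep_1$-coordinate ($15$ for $F_4$, $24$ for $E_6$);
\item the roots $\ep_2$, $\ep_2\pm\ep_3$, $\ep_2\pm\ep_4$ ($5$, respectively $6$);
\item a subalgebra $\so_5$, respectively $\so_6\oplus\C$, whose simple factor generates the first two parts under $B$.
\end{itemize}
Thus $(\dim K,\dim S)$ is $(16,30)$ or $(17,46)$, and \eqref{FE} holds.

One possible next step has weight $-\ep_3-\ep_4$. It leads to $K_{44}\oplus Z$. Now $S$ consists of the positive roots other than $\ep_2-\ep_3$, $\ep_3-\ep_4$, $\ep_2-\ep_4$, and in type $E_6$ also of the plane spanned by the $z_i$. The dimensions are $(14,21)$ or $(15,35)$, and \eqref{FE} holds.

The only other possible step occurs in type $E_6$ and comes from the center of $\so_6\oplus\C$. This center acts nontrivially on the seven weights $\pm\ep_3,\pm\ep_4,z_i$. The step therefore leads to $(K_{24},K_{24})$.

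\medskip
\noindent{\bf End of the proof for $F_4$.}\quad
By \eqref{FE}, it remains to treat $K\subset K_{44}\oplus Z$ of dimension $12$, $10$, $8$. We need $\dim S\ge14$, $9$, $3$ respectively.

A nonzero vector of $Z$ is moved by one of the two short simple root vectors. So if $K\cap Z\ne0$, then $S$ contains that simple root and all roots above it. This gives $\dim S\ge15$.

Otherwise $K$ is one of $K_{44}$, $K_{33}$, $K_{24}$, $K_{22}$, $K_{13}$. Counting the roots which are sums of two weights, we get $\dim S=17$, $12$, $11$, $7$, $7$.

\medskip
\noindent{\bf End of the proof for $E_6$.}\quad
For $K_{44}\oplus Z$, the plane of the $z_i$ generates $S$. So the next $y$ lies in $\h$, and it vanishes on at most one $z_i$. The step leads to $K_{44}$ or to $K_{44}\oplus z_i$, with $-z_i$ in place of $z_i$ in $K'$.

We shall see below that $(K_{44},K_{44})$ has $\dim S=25$. Hence $K_{44}\oplus z_i$ has $\dim S\ge26$, which satisfies \eqref{FE}. Its successors are as follows.
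\begin{itemize}
\item A step of weight zero leads to $K_{44}$. If $i\ne0$, then $z_i$ generates $S$, so there is no other step.
\item The vector $z_0$ generates the $24$ roots with positive $\ep_1$-coordinate. For $i=0$ there is one more step, of weight $\ep_3+\ep_4$. It leads to $K_{24}\oplus z_0$, with dimensions $(11,25)$. The only step from there leads to $K_{24}$.
\end{itemize}

All remaining admissible pairs are thus obtained from $(K_{44},K_{44})$ or $(K_{24},K_{24})$, and have the form $(K_{ij},K_{i'j'})$. The inequality \eqref{FE} is trivial if $\dim K\le6$. For $\dim K\ge7$, adding weights gives
\[
\dim S=u(j,j')+w(i,j')+w(i',j)+v(i,i').
\]
The three kinds of terms count the roots with $\ep_1$-coordinate $1$, $\frac12$ and $0$:
\begin{itemize}
\item $u(j,j')$ is $5$ plus the number of true statements among $\max(j,j')\ge2$, $\max(j,j')\ge3$ and $j+j'\ge5$;
\item $w(1,j)=0$, $w(2,j)=j$, $w(3,2)=2$, $w(3,3)=w(4,3)=4$, $w(3,4)=6$ and $w(4,4)=7$;
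\item $v(i,i')$ is the number of roots $\ep_a+\ep_b$ with $2\le a\le i$ and $2\le b\le i'$.
\end{itemize}
The table below gives the least value of $\dim S$ over all $B$-stable pairs other than $(K_{14},K_{14})$.
\[
\begin{array}{l|cccccc}
\dim K&7&8&9&10&11&12\\ \hline
\text{possible }ij,\ i'j'&21,12&22,13&32,23,14&33,24&43,34&44\\
\text{least }\dim S&6&8&11&16&19&25\\
\text{required by \eqref{FE}}&4&7&11&15&19&22
\end{array}
\]

Finally, $(K_{14},K_{14})$ is not admissible. A step from $(K_{i4},K_{i4})$ which deletes only weights among $\ep_2,\ep_3,\ep_4$ has weight $\ep_a+\ep_b$ with $a\ne b$. It deletes two weights on each side. Starting from $i=4$ or $i=2$, one never reaches $i=1$.

\subsection{The classical types}
For $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ take the defining representation, so that $r=1$. We have, respectively,
\[
\dim T=R(2n-R)-1\le(2n-2)R,\qquad \dim T=2nR-\tbinom R2\le2nR .
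\]

For $\so_7$ take the spin representation. Then \eqref{star} reads $\dim T<17R/4$, and only $R=4$ needs checking. The two possible $K$ give $\dim S=5$ and $6$, so $\dim T\le16$.

Let $\g=\so_n=\Lambda^2V$ with $n\ge8$, of rank $m$. Let $v_i\in V$ have weight $\ep_i$, and put $V_i=\langle v_1,\dots,v_i\rangle$. Let $\Sigma$ be the full spin module, of dimension $2^m$. Take
\[
M=V^{\oplus a}\oplus\Sigma^{\oplus b},\qquad 2a:2^{m-2}b=(4n-19):8 .
\]
An admissible pair is determined by $K_V\subset V$ and $K_\Sigma\subset\Sigma$. Write their codimensions as $2j$ and $2^{m-2}\sigma$, where $j,\sigma\ge1$. Then \eqref{star} reads
\begin{equation}\label{BD}
\dim T<(2n-\tfrac{19}2)j+4\sigma .
\end{equation}
The space $T$ lies in $T_V=(\Lambda^2K_V)^\perp$, which has dimension $j(2n-2j-1)$. This proves \eqref{BD} for $j\ge4$, and for $j=3$, $\sigma\ge2$.

Let $j=3$ and $\sigma<2$. Then $K_\Sigma$ contains two opposite weights. The first step has deleted the weights beginning with $(-\frac12,-\frac12)$, so one of the two begins with $(-\frac12,\frac12)$. Raising it by $\ep_1-\ep_2$, we see that $\ep_1-\ep_2$ is a weight of $S$. Hence $S\supset v_1\wedge v_1^\perp$. This gives $\dim T\le\dim T_V-5$, and \eqref{BD} follows.

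Let $j\le2$, and suppose first that $n=8$. Let $2j_\pm$ be the codimensions in the two half-spin modules. The right hand side of \eqref{BD} is $\frac{13}2j+2j_++2j_-$. By triality, $\dim T\le13$ if one of $j,j_+,j_-$ equals $1$, and $\dim T\le22$ if one of them equals $2$. After the second step at most one of them equals $1$. Apart from the first pair, this leaves only $j=j_+=j_-=2$.

In that case each of the three spaces $\Lambda^2K$ is the six-dimensional nilradical attached to an outer node of $D_4$. This node differs from the node of the representation, so at least two different nilradicals occur. Hence $\dim S\ge9$ and $\dim T\le19<21$.

We reduce the case $j\le2$, $n>8$ to this one. Let $\so_8$ act on the weights $\pm\ep_1,\dots,\pm\ep_4$, and let $V''$ be the orthogonal complement of their span. We claim that all the steps so far can be taken in $\so_8$, and that $T\supset V_{2j}\wedge V''$. This holds for the first pair. Since $T_V=V_{2j}\wedge V$, it implies $T_V\subset T+\so_8$. So a step which preserves $K_V$ can be taken in $\so_8$.

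The step from $j=1$ to $j=2$ is $y=v_3\wedge v_4$, because $\Lambda^2V_2^\perp$ is generated under $B$ by the lowest vector of $\so_{n-4}$. The preceding steps commute with $\so_{n-4}$. So the new $T$ contains $[\so_{n-4},y]$, and hence $\langle v_3,v_4\rangle\wedge V''$. This proves the claim.

By the claim, both sides of \eqref{BD} exceed their values for the corresponding admissible pair of $\so_8$ by $2j(n-8)$. This completes the proof of Proposition \ref{check} and of Theorem \ref{main}. \qed

\medskip
In type $E_7$ the module of dimension $56$ does not satisfy \eqref{star}. Lemmas \ref{rank} and \ref{first} still apply to it. So, by Section 3, Theorem \ref{main} would follow for $E_7$ from the convergence of $\int_\g D(x|_M)^{-c}|dx|^2$ for a single $c<23/8$. We do not know whether this integral converges.

\appendix
\section{Jumps of coinvariants in types $E_6$ and $E_7$}

Here we show that the negative answer to Question 2 of \cite{FJKLM} is not confined to $E_8$. We use Bourbaki's numbering of the fundamental weights.

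\begin{prop}
Let $p$ have degree $N$ and simple roots. We have $\dim L^{(k)}_\lambda[t^N]>\dim L^{(k)}_\lambda[p]$ in the following cases:
\begin{enumerate}
\item[(i)] $\g=E_7$, $N=2$, $k$ is odd and $\lambda=k\omega_7$;
\item[(ii)] $\g=E_6$, $N=3$, $k=1$ and $\lambda=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality $\ge$ holds in each weight space, so it is enough to find one weight for which it is strict.

(i) Since $\omega_2-\omega_7$ is in the root lattice, $L^{(k)}_\lambda$ has an extremal vector of weight $k\omega_2$. We have $\langle\omega_2,\alpha\rangle\le2$ for all roots $\alpha$. For $n\ge2$, subtracting the weight of any $x\otimes t^n$ from the affine weight of this vector therefore increases its norm. The result is not a weight of the module. Thus the vector survives in $L^{(k)}_\lambda[t^2]$.

Suppose that $k\omega_2=\mu_1+\mu_2$ occurs in \eqref{fusion}. We have $\langle\mu_i,\alpha\rangle\le k$ for all roots. Equality must hold for the seven roots with $\langle\omega_2,\alpha\rangle=2$, and these roots span $\h^*$. So $\mu_i=k\omega_2/2$, which is not an integral weight.

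(ii) Under $A_2^3\subset E_6$, the remaining roots are the weights of $(3,3,3)\oplus(\bar3,\bar3,\bar3)$. Let $\omega$ be a weight of the representation $3$ of the third factor, and put $\nu=3\omega$. We write the weights of the first two factors as triples with sum zero.

Two roots of the third factor have $\langle\nu,\alpha\rangle=3$. As in (i), if $\nu=\mu_1+\mu_2+\mu_3$ occurs in \eqref{fusion}, then each $\mu_i$ has third component $\omega$. The level one weights with this property are $(\bar3,1,\omega)$ and $(1,\bar3,\omega)$. So the $\mu_i$ are the three weights of one of these two kinds, in some order. The multiplicity of $\nu$ in \eqref{fusion} is $12$.

For the triple point we use the lattice realization \cite{FK}. The weight $\nu$ subspace of $L^{(1)}_0$ is $S(\h\otimes t\C[t])e^\nu$. Put
\[
H_\alpha(u)=\sum_{j\ge0}H_{\alpha,j}u^j=\exp\sum_{n\ge1}(\alpha\otimes t^n)\frac{u^n}n .
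\]
Then $(e_\alpha\otimes t^n)e^{\nu-\alpha}=\pm H_{\alpha,\,n+1-\langle\nu,\alpha\rangle}e^\nu$. Commuting $e_\alpha\otimes t^n$ past $\h\otimes t\C[t]$ only increases $n$. So the weight $\nu$ subspace of $L_0^{(1)}[t^3]$ is the quotient of $S(\h\otimes t\C[t])$ by the ideal generated by
\begin{equation}\label{rels}
\h\otimes t^n\quad(n\ge3),\qquad H_{\alpha,j}\quad(j>3-\langle\nu,\alpha\rangle).
\end{equation}

Let $C$ be the quotient of $\C[a_1,a_2,a_3,b_1,b_2,b_3]$ by the relations
\[
\sum_ia_i=\sum_ib_i=0,\qquad a_ib_j=0,\qquad \prod_i(1-a_iu)(1-b_iu)=1 ,
\]
the last one identically in $u$. Its Hilbert series is $1+4q+5q^2+3q^3$. If $\alpha$ has first two components $\alpha'$ and $\alpha''$, send
\[
\alpha\otimes t^n\longmapsto-\sum_i(\alpha'_ia_i^n+\alpha''_ib_i^n).
\]
This defines a surjection $S(\h\otimes t\C[t])\to C$. It kills $\h\otimes t^n$ for $n\ge3$, since $a_i^3$ and $b_i^3$ do not depend on $i$. For $\langle\nu,\alpha\rangle=3,2,1$ it sends $H_\alpha(u)$ to, respectively,
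\[
1,\qquad(1-a_iu)(1-b_ju),\qquad\prod_{i'\ne i}(1-a_{i'}u)\prod_{j'\ne j}(1-b_{j'}u),
\]
for suitable $i,j$. These have degree at most $0,1,2$ in $u$. The other elements \eqref{rels} have degree at least $4$, so they also vanish in $C$.

Hence the multiplicity of $\nu$ in $L^{(1)}_0[t^3]$ is at least $\dim C=13$.
\end{proof}

\end{document}
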